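\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{corollary}[statement]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\HH{\mathbb H}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\qed{\hfill $\square$\par\medskip}
\let\phi=\varphi

\title{\bf A converse to the infinitesimal Carleson property: the measures and counting functions induced by analytic self-maps of the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

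\noindent{\bf Abstract.} \emph{We determine, for every $\alpha\ge -1$, which measures give to the Carleson windows the same masses, up to constants, as the pull-back measure $\phi({\cal A}_\alpha)$ of some analytic self-map $\phi$ of the unit disk. They are characterized by one inequality: the infinitesimal Carleson property, improved by an exponential factor which accounts for the nearly empty windows. The map $\phi$ can always be taken locally univalent and of bounded valence. In the Hardy case we also characterize the Nevanlinna counting functions, exactly and at every point. It follows that the exceptional sets in Frostman's theorem on inner functions are precisely the $F_\sigma$ sets of capacity zero. Applications to composition operators are given.}

\section{Introduction and notation}

The size of the composition operator $C_\phi\colon f\mapsto f\circ\phi$ induced on the weighted Bergman space ${\mathfrak B}^2_\alpha$, $\alpha>-1$, by an analytic self-map $\phi$ of the unit disk $\D$ is governed by the pull-back measure $\mu_{\phi,\alpha}=\phi({\cal A}_\alpha)$. Here $d{\cal A}_\alpha(w)=(\alpha+1)(1-|w|^2)^\alpha\,d{\cal A}(w)$ and ${\cal A}$ is the normalized area measure. The Hardy space $H^2={\mathfrak B}^2_{-1}$ is included if one takes for ${\cal A}_{-1}$ the normalized Lebesgue measure $m$ of the circle $\T$ and uses the boundary values of $\phi$. What matters is the order of magnitude of the mass of the Carleson windows
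\[
W(I)=\{\e^{i(x+iy)}\,;\ x\in\overline I,\ 0\le y\le |I|\},
\]
where $I\subseteq\R$ is an interval, of length $|I|$ and center $x_I$. Let $CI$ be the interval of center $x_I$ and length $C|I|$. We call two measures $\mu,\nu$ on $\overline\D$ \emph{equivalent} if, for some $C\ge1$ and all short enough intervals $I$,
\[
\mu[W(I)]\le C\,\nu[W(CI)]\qquad\text{and}\qquad \nu[W(I)]\le C\,\mu[W(CI)].
\]
The compactness of $C_\phi$, its membership in the Schatten classes and its compactness on Bergman-Orlicz spaces depend only on the equivalence class of $\mu_{\phi,\alpha}$.

Pull-back measures are Carleson measures of a special kind. Li, Queff\'elec and Rodr\'iguez-Piazza (\cite{LQR}, Theorem~1.1) proved that they have the \emph{infinitesimal Carleson property}:
\begin{equation}\label{infinitesimal}
\mu_{\phi,\alpha}[W(\eps I)]\le C_\alpha\,\eps^{\alpha+2}\,\mu_{\phi,\alpha}[W(I)],\qquad 0<\eps<1,
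\end{equation}
for short $I$. They had obtained the cases $\alpha=-1$ and $\alpha=0$ with Lef\`evre (\cite{Orlicz}, \cite{Bergman}). This raises the question of what else distinguishes pull-back measures, and of which measures are equivalent to one of them. Our main result answers it. For two intervals $J,L$, put
\[
\delta(J,L)=|x_J-x_L|+|J|+|L|.
\]

\begin{theorem}\label{main}
Let $\alpha\ge-1$ and let $\mu$ be a finite positive measure on $\overline\D$. The following are equivalent.

1) $\mu$ is equivalent to $\mu_{\phi,\alpha}$ for some analytic self-map $\phi$ of $\D$.

2) The same holds with $\phi$ locally univalent and of bounded valence.

3) There is $C\ge1$ such that, for every short enough interval $I$, every interval $J\subseteq I$ and all disjoint intervals $L_1,\dots,L_n\subseteq I$ ($n\ge0$) with
\begin{equation}\label{empty}
\frac{\mu[W(CL_k)]}{|L_k|^{\alpha+2}}\le\frac1C\,\frac{\mu[W(J)]}{|J|^{\alpha+2}},\qquad 1\le k\le n,
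\end{equation}
one has:
\begin{equation}\label{gain}
\mu[W(J)]\le C\,\Big(\frac{|J|}{|I|}\Big)^{\alpha+2}
\exp\bigg(-\frac1C\sum_{k=1}^n\frac{|L_k|^2}{\delta(J,L_k)^2}\bigg)\,\mu[W(CI)].
\end{equation}
\end{theorem}

For $n=0$, \eqref{gain} is the infinitesimal Carleson property, in a form which is invariant under equivalence. That property alone is not sufficient (Section~\ref{appli}). The proof also shows that the possible functions $I\mapsto\mu_{\phi,\alpha}[W(I)]^{1/(\alpha+2)}$ are, up to equivalence, the same for all $\alpha$, and that one map realizes such a function for all $\alpha$ at once.
\medskip

The inverse problem has been studied before for $\alpha=-1$, where one may ask for an exact description of the measures $\phi(m)$. It was posed by Sundberg \cite{Sundberg}. Bishop \cite{Bishop} settled the radial case, and Fu, Li and Zhang \cite{FLZ} have just settled the general one. Such results do not carry over to $\alpha>-1$. Composing $\phi$ on the right with an inner function fixing $0$ leaves $\phi(m)$ unchanged, whereas to prescribe $\phi({\cal A}_\alpha)$ one has to control \emph{how far from the circle} the values are taken. For $\alpha>-1$ we describe the measures only up to equivalence.

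For $\alpha=-1$ we can go beyond the measure, to the Nevanlinna counting function $N_\phi(w)=\sum_{\phi(\zeta)=w}\log(1/|\zeta|)$. The measure $\phi(m)$ determines $N_\phi$ only outside a polar set (a set of logarithmic capacity zero), and does not see the exceptional values of $\phi$. These can be prescribed too.

\begin{theorem}\label{exact}
Let $N\colon\D\setminus\{0\}\to[0,\infty)$. There is a non-constant analytic self-map $\phi$ of $\D$ with $\phi(0)=0$ and $N_\phi(w)=N(w)$ for \emph{every} $w\in\D\setminus\{0\}$ if and only if:

1) $N$ is lower semi-continuous;

2) $N$ agrees, outside a polar set, with a subharmonic function on $\D\setminus\{0\}$;

3) $\log(1/|w|)-N(w)$ is non-negative and bounded.
\end{theorem}

The \emph{exceptional set} of a non-constant inner function $\phi$ is the set of those $w\in\D$ for which $(\phi-w)/(1-\bar w\phi)$ is not a Blaschke product. It is polar by Frostman's theorem. For the problem of describing these sets, see McLaughlin and Piranian \cite{MP} and the survey \cite{Ross}.

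\begin{corollary}\label{Frostman}
A subset of $\D$ is the exceptional set of an inner function if and only if it is a polar $F_\sigma$ set.
\end{corollary}

The necessity of \eqref{gain} comes from a subharmonicity property and from Tsuji's estimate of harmonic measure. Sums of this type are familiar from the angular derivative problem and from Beurling's minimum principle \cite{Beurling}. Most of the work goes into the sufficiency. We build the Riemann surface of $\phi$ by gluing plane domains, a device used for instance in \cite{Stephenson} and \cite{Bishop}, and we choose the domains by a stopping time, as in Carleson's corona construction. There are two difficulties. The Green function must lose no more than a numerical factor in each domain, which is the purpose of Lemma~\ref{hull}. These factors must not accumulate, which we ensure by a fixed point argument. Theorem~\ref{exact} is proved independently in Section~\ref{counting}. The last section returns to composition operators.
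\medskip

\noindent{\bf Notation.} Intervals are of the form $[a,b)$, with $a<b$. \emph{Short} means of length at most some $h>0$ depending on the data. The \emph{dyadic} intervals are the intervals $[2\pi j2^{-n},2\pi(j+1)2^{-n})$, $j,n\in\mathbb Z$. We write $I^\circ$ for the interior of $I$, and $Q(I)=\overline I\times[0,|I|]$.

Points of the upper half-plane $\HH$ are written $z=x+iy$, $z'=x'+iy'$. The interval of center $x$ and length $y$ is denoted by $I_z$, and
\[
\delta(z,z')=\delta(I_z,I_{z'})=|x-x'|+y+y'.
\]
The area of a plane set $B$ is $|B|$, and $S(\xi,h)=\{w\in\C\,;\ |w-\xi|\le h\}$.

Self-maps are assumed non-constant. This is harmless, since all measures with compact support in $\D$ are equivalent. For $s\ge1$ and $w\in\C\setminus\{\phi(0)\}$, we put, counting multiplicities,
\[
N_{\phi,s}(w)=\sum_{\phi(\zeta)=w}\Big(\log\frac1{|\zeta|}\Big)^s .
\]

\section{Reduction to subharmonic functions}

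It is convenient to get rid of the exponent $\alpha+2$. A \emph{gauge} is a function $F$, defined on the short intervals, with values in $[0,\infty)$, non-decreasing for inclusion and invariant under translation by $2\pi$. We write $F\simeq G$ if, for some $C\ge 1$, one has $F(I)\le C\,G(CI)$ and $G(I)\le C\,F(CI)$ for short $I$.

We say that $F$ has \emph{property} (P) if there is $C\ge1$ such that
\begin{equation}\label{P}
\frac{F(J)}{|J|}\le C\exp\bigg(-\frac1C\sum_k\frac{|L_k|^2}{\delta(J,L_k)^2}\bigg)\,\frac{F(CI)}{|I|}
\end{equation}
whenever $I$ is short, $J\subseteq I$, and the $L_k$ are finitely many disjoint subintervals of $I$ such that $F(CL_k)/|L_k|\le F(J)/(C|J|)$. The constant $C$ may always be increased.

\begin{theorem}\label{gauge}
For a gauge $F$, the following are equivalent.

a) $F(I)\simeq\mu_{\phi,\alpha}[W(I)]^{1/(\alpha+2)}$ for some $\alpha\ge-1$ and some self-map $\phi$.

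b) $F(I)\simeq\sup_{W(I)}v$ for some subharmonic function $v\ge0$ on a set $\{|w|>r_0\}$, $r_0<1$, which vanishes for $|w|\ge1$.

c) $F$ has property {\rm (P)}.

d) There is a locally univalent self-map $\phi$, of bounded valence, such that $F(I)\simeq\mu_{\phi,\alpha}[W(I)]^{1/(\alpha+2)}$ for every $\alpha\ge-1$.
\end{theorem}

Theorem~\ref{main} follows, because its condition 3) says that $\mu[W(I)]^{1/(\alpha+2)}$ has property (P). It is clear that d) implies a). In this section we show that a) implies b) and that b) implies c).

\begin{lemma}\label{invariance}
If $F\simeq G$ and $G$ has property {\rm (P)}, then so has $F$.
\end{lemma}

\noindent{\bf Proof.} Let $A$ be the constant of the equivalence, $C$ that of (P) for $G$, and $C'=A^3C$. If $F(C'L_k)/|L_k|\le F(J)/(C'|J|)$, then
\[
\frac{G(CL_k)}{|L_k|}\le A\,\frac{F(C'L_k)}{|L_k|}\le\frac{G(AJ)}{C\,|AJ|}\,.
\]
We apply \eqref{P} to $G$ and to $AJ\subseteq AI$, and use $\delta(AJ,L_k)\le A\,\delta(J,L_k)$. \qed

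\begin{lemma}\label{root}
For $s\ge1$, the function $N_{\phi,s}^{1/s}$ is an increasing limit of non-negative continuous subharmonic functions on $\C\setminus\{\phi(0)\}$.
\end{lemma}

\noindent{\bf Proof.} For $0<r<1$, put $v_r(w)=\big(\sum_{\phi(\zeta)=w}[\log^+(r/|\zeta|)]^s\big)^{1/s}$. This function is continuous, by Rouch\'e's theorem, and increases to $N_{\phi,s}^{1/s}$ with $r$. Let $w_0\neq\phi(0)$ be distinct from the finitely many critical values of $\phi$ on $\{|\zeta|\le r\}$. Near $w_0$, the solutions of $\phi(\zeta)=w$ with $|\zeta|<r$ lie on finitely many analytic branches $\zeta_j(w)$. So $v_r$ is the $\ell^s$-norm of the non-negative subharmonic functions $\log^+(r/|\zeta_j(w)|)$, and is subharmonic. The critical values are removable, since $v_r$ is continuous. \qed

The next lemma is due to Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza \cite{Nevanlinna} for $\alpha=-1$; for weights, see Kellay and Lef\`evre \cite{KL}. We include a short proof.

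\begin{lemma}\label{windows}
If $s=\alpha+2\ge1$, then $\mu_{\phi,\alpha}[W(I)]\simeq\sup_{W(I)}N_{\phi,s}$.
\end{lemma}

\noindent{\bf Proof.} We may use the disks $S(\xi,h)$, with $\xi\in\T$ and $h$ small, instead of the windows. Let $\chi$ be smooth near $\overline\D$, with $\chi(\phi(0))=0$. Apply Green's formula to $\chi\circ\phi$ on $\{|\zeta|<r\}$, change variables, and integrate in $r$ (or let $r\to1$ if $\alpha=-1$). This gives
\begin{equation}\label{Green}
\int\chi\,d\mu_{\phi,\alpha}=\frac12\int_\D\Delta\chi(w)\sum_{\phi(\zeta)=w}\Phi(|\zeta|)\,d{\cal A}(w),
\quad \Phi(t)=\int\log^+\frac{|u|}t\,d{\cal A}_\alpha(u).
\end{equation}
For $1/2\le t<1$, $\Phi(t)$ is comparable to $(\log 1/t)^s$. Hence the sum in \eqref{Green} is comparable to $N_{\phi,s}(w)$ for $w$ near $\T$.

Take first $\chi\ge0$ equal to $1$ on $S(\xi,h)$, supported by $S(\xi,2h)$, with $|\Delta\chi|\le C/h^2$. We get $\mu_{\phi,\alpha}[S(\xi,h)]\le C\sup_{S(\xi,2h)}N_{\phi,s}$.

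Take next $\chi=\theta({\rm Re}\,f)$, where $f(w)=20h/(1+h-\bar\xi w)$ and $\theta$ is a fixed smooth convex function with $\theta=0$ on $(-\infty,1]$ and $\theta''\ge1$ on $[2,\infty)$. On $\overline\D$ we have $0\le\chi\le\theta(20)$, and $\chi=0$ outside $S(\xi,21h)$. Moreover $\Delta\chi=\theta''({\rm Re}\,f)\,|f'|^2$ is non-negative, and is at least $1/h^2$ on $\D\cap S(\xi,2h)$. Therefore
\[
\frac1{h^2}\int_{S(\xi,2h)}N_{\phi,s}\,d{\cal A}\le C\,\mu_{\phi,\alpha}[S(\xi,21h)].
\]
By Lemma~\ref{root}, $N_{\phi,s}$ satisfies the sub-mean value inequality, so the left-hand side is at least $\sup_{S(\xi,h)}N_{\phi,s}$. \qed

\noindent{\bf Proof that a) implies b).} Let $a=\phi(0)$ and $s=\alpha+2$. By Littlewood's inequality, $N_{\phi,s}^{1/s}(w)\le N_\phi(w)\le\log|(1-\bar aw)/(w-a)|$ in $\D$. By Lemma~\ref{root}, the upper semi-continuous regularization $v$ of $N_{\phi,s}^{1/s}$ is therefore subharmonic on $\C\setminus\{a\}$ and vanishes for $|w|\ge1$. Its supremum on $W(I)$ lies between those of $N_{\phi,s}^{1/s}$ on $W(I)$ and on $W(2I)$. Lemma~\ref{windows} gives the result. \qed

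For the next implication we use Tsuji's inequality (\cite{Tsuji}, Theorem~III.67 and its corollary). Let $\Omega$ be a domain containing no circle centered at $x_0$, and let $r\,\Theta(r)$ be the length of $\Omega\cap\{|z-x_0|=r\}$. If $z_0\in\Omega$ and $|z_0-x_0|\le r_0\le R/4$, the harmonic measure at $z_0$ of $\{|z-x_0|=R\}$ in $\Omega\cap\{|z-x_0|<R\}$ is at most a numerical constant times $\exp\big(-\pi\int_{2r_0}^{R/2}\frac{dr}{r\,\Theta(r)}\big)$.

Take $x_0\in\R$ and $\Omega=\HH\setminus B$, where $B$ is a finite union of squares $Q(L)$, and note that $\pi/\Theta\ge1+(\pi-\Theta)/\pi$. Let $u$ be subharmonic near the closed upper half-disk of center $x_0$ and radius $R$. Assume that, on this half-disk, $u\le M$ (with $M\ge0$), and $u\le0$ at the points of $\R\cup B$. The maximum principle then gives, for $z_0\in\HH$ with $|z_0-x_0|\le r_0\le R/4$:
\begin{equation}\label{Tsuji}
u(z_0)\le C_0\,M\,\frac{r_0}R\,\exp\bigg(-\frac1\pi\iint_{B\cap\{2r_0<|z-x_0|<R/2\}}\frac{dx\,dy}{|z-x_0|^2}\bigg),
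\end{equation}
where $C_0$ is numerical.
\medskip

\noindent{\bf Proof that b) implies c).} Put $V(z)=v(\e^{iz})$. By Lemma~\ref{invariance}, we may assume that $F(I)=\max_{Q(I)}V$. First apply \eqref{Tsuji} to $V$, with $B=\emptyset$, $x_0=x$, $r_0=y$ and $R=4|L|$. We get
\begin{equation}\label{linear}
V(z)\le C_0\,y\,F(9L)/|L|\qquad\text{for } z\in Q(L).
\end{equation}

Now let $I$, $J$, $L_k$ be as in (P), with $C\ge\max(17,2C_0)$ and $F(J)>0$. Put
\[
u(z)=V(z)-\frac{F(J)}{2|J|}\,y,\qquad B=\bigcup_kQ(L_k).
\]
By \eqref{linear}, $u\le0$ on $B$. On the other hand $u(z_0)\ge F(J)/2$ at some point $z_0\in Q(J)\cap\HH$. With $x_0=x_J$, $r_0=2|J|$ and $R=8|I|$, \eqref{Tsuji} gives
\[
F(J)\le C_0\,F(17I)\,\frac{|J|}{|I|}\,\e^{-X/\pi},\qquad X=\iint_{B\cap\{|z-x_J|>4|J|\}}\frac{dx\,dy}{|z-x_J|^2}\,.
\]
Finally, $|z-x_J|+|J|\le2\,\delta(J,L_k)$ on $Q(L_k)$, whence
\[
\sum_k\frac{|L_k|^2}{\delta(J,L_k)^2}\le4\iint_B\frac{dx\,dy}{(|z-x_J|+|J|)^2}\le32\pi+4X.
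\]
This proves \eqref{P} for $C$ large enough. \qed

\section{End of the proof of Theorem~\ref{gauge}}

It remains to show that c) implies d). Let $F$ have property (P). Fix $h_1>0$ small and put, for every interval $I$,
\[
d(I)=\sup\{F(J)/|J|\,;\ J\subseteq I,\ |J|\le h_1\}.
\]
This function is non-decreasing for inclusion. By \eqref{P} with no $L_k$, it is finite and $F(I)\simeq|I|\,d(I)$. By Lemma~\ref{invariance}, there is $C\ge5$, fixed throughout this section, such that
\begin{equation}\label{Pd}
\sum_k\frac{|L_k|^2}{\delta(J,L_k)^2}\le C\log\frac{C^2\,d(CI)}{d(J)}
\end{equation}
whenever $I$ is short, $J\subseteq I$, $d(J)>0$, and the $L_k\subseteq I$ are disjoint and satisfy $d(CL_k)\le d(J)/C^2$. We put
\[
A=4C,\qquad \ell(I)=d(AI),
\]
and call $\ell(I)$ the \emph{level} of $I$.
\medskip

For a Borel set $B\subseteq\HH$, let
\[
T_B(z)=\iint_B\frac{dx'\,dy'}{\delta(z,z')^2},\qquad z\in\HH.
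\]
Inequality \eqref{Pd} bounds this function, for a set $B$ where $d$ is very small, only at points where $d$ is much larger. We shall need a bound at \emph{all} points outside $B$. So we add to $B$ the points where $T_B$ is large, and repeat. The next lemma shows that this process does not spread too far.

\begin{lemma}\label{hull}
For every Borel set $B_0\subseteq\HH$, there is a Borel set $B\subseteq\HH$ such that $B=B_0\cup\{T_B>100\}$, and such that $T_B(z_0)\le2$ whenever $T_{B_0}(z_0)\le1$.
\end{lemma}

\noindent{\bf Proof.} The sets defined by $B_{n+1}=B_0\cup\{T_{B_n}>100\}$ increase, and their union $B$ satisfies the first requirement, by monotone convergence. Let $T_{B_0}(z_0)\le1$. We show by induction that $T_{B_n}(z_0)\le2$ for all $n$.

One has $\iint_\HH y'^{-1/2}\delta(z,z')^{-2}\,dx'dy'=2\pi y^{-1/2}$. By Schur's test, the kernel $\delta^{-2}$ defines an operator of norm at most $2\pi$ on $L^2(\HH)$. Assume that $T_{B_n}(z_0)\le2$, and put $E=\{T_{B_n}>100\}$ and, for $j\in\mathbb Z$,
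\[
X_j=\{z\,;\ 2^j\le\delta(z_0,z)<2^{j+1}\},\qquad Y_j=\{z\,;\ \delta(z_0,z)<2^{j+2}\}.
\]
If $z\in X_j$ and $z'\notin Y_j$, the triangle inequality gives $\delta(z,z')\ge\delta(z_0,z')/2$. Hence $T_{B_n\setminus Y_j}\le8$ on $X_j$, and $T_{B_n\cap Y_j}>92$ on $E\cap X_j$. By Chebyshev's inequality, $|E\cap X_j|\le(2\pi/92)^2\,|B_n\cap Y_j|$. Therefore
\[
T_E(z_0)\le\Big(\frac{2\pi}{92}\Big)^2\sum_j4^{-j}|B_n\cap Y_j|
\le\Big(\frac{2\pi}{92}\Big)^2\,\frac{64}3\,T_{B_n}(z_0)\le1,
\]
and $T_{B_{n+1}}(z_0)\le T_{B_0}(z_0)+T_E(z_0)\le2$. \qed

\begin{lemma}\label{stopping}
For every $K\ge2$, there is $A'\ge1$ with the following property. For every short dyadic interval $I$ with $\ell(I)>0$, there is a $1$-Lipschitz function $\tau\colon\R\to[0,|I|/20]$ such that the set $B=\{z\in\HH\,;\ y<\tau(x)\}$ satisfies:

(i) $T_B\le100$ on $\HH\setminus B$;

(ii) $\ell(I_z)\le\ell(I)/K$ if $z\in B$ and $x\in3I$;

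(iii) $\ell(I)\le KC^2\,d(A'I_z)$ if $z\in\HH\setminus B$ and $x\in3I$.
\end{lemma}

\noindent{\bf Proof.} Put $\lambda=\ell(I)/K$ and define $\eta$ by $32\,\eta A^2C\log(C^2K)=1$. Let ${\cal L}$ be the family of the maximal dyadic intervals among those $L\subseteq3I$ with $|L|\le|I|$ and $d(CL)\le\lambda/C^2$. Let
\[
Z_L=\{z\in\HH\,;\ y+\dist(x,L)<\eta|L|\},\qquad B_0=\bigcup_{L\in{\cal L}}Z_L .
\]
Then $|Z_L|\le2\eta|L|^2$ and $|B_0|\le6\eta|I|^2$. Let $B$ be given by Lemma~\ref{hull}. A point $z\notin B_0$ with $T_{B_0}(z)\le1$ is not in $B$.

If $y\ge|I|/A$, then $z\notin B_0$ and $T_{B_0}(z)\le6\eta A^2\le1$, so $z\notin B$. Moreover, each of the sets $B_0$ and $\{T_B>100\}$ is open and, if it contains $z$, contains every $z'\in\HH$ with $y'+|x-x'|\le y$. Hence $B$ is the region under the graph of a $1$-Lipschitz function $\tau$, with $0\le\tau\le|I|/A\le|I|/20$. Property (i) holds by construction.
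\smallskip

To prove (ii), let $x\in3I$, $y<|I|/A$ and $J=AI_z$, and assume that $d(J)>\lambda$. We must show that $z\notin B$. For $L\in{\cal L}$, the interval $J$ is not contained in $5L$, since $d$ is monotone. Hence $\dist(x,L)+Ay/2\ge2|L|$. It follows that $z\notin Z_L$, and that every $z'\in Z_L$ satisfies $A\,\delta(z,z')\ge|L|$ and
\[
\delta(J,L)\le|x-x'|+Ay+3|L|\le4A\,\delta(z,z').
\]
We apply \eqref{Pd} to $J\subseteq4I$, noting that $d(4CI)=\ell(I)$:
\[
T_{B_0}(z)\le32\,\eta A^2\sum_{L\in{\cal L}}\frac{|L|^2}{\delta(J,L)^2}\le32\,\eta A^2C\log(C^2K)=1.
\]
So $z\notin B$.
\smallskip

For (iii), take $A'=4A/\eta$. If $y\ge\eta|I|/2$, then $AI\subseteq A'I_z$ and there is nothing to prove. Otherwise, let $L$ be the dyadic interval containing $x$ with $y<\eta|L|\le2y$. It is not contained in a member of ${\cal L}$, because $z\notin B_0$. Hence $d(CL)>\lambda/C^2$. As $CL\subseteq A'I_z$, we are done. \qed

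We now define the plane domains to be glued. Put $\eps=1/6400$. For $I$ and $\tau$ as above, let ${\cal C}(I)$ be the family of the maximal dyadic intervals $J\subseteq3I$ such that $|J|<\eps\inf_J\tau$. They form a partition of $\{x\in3I\,;\ \tau(x)>0\}$. By maximality and the Lipschitz condition,
\begin{equation}\label{Whitney}
|J|/\eps<\tau(x)\le3|J|/\eps\qquad\text{for } x\in J\in{\cal C}(I).
\end{equation}
By (ii), applied to $z=x_J+i|J|$,
\begin{equation}\label{drop}
\ell(J)\le\ell(I)/K\qquad\text{for } J\in{\cal C}(I).
\end{equation}
We put
\[
P_I=\big[(3I)^\circ\times(0,|I|)\big]\setminus\bigcup_{J\in{\cal C}(I)}Q(J),\qquad a_I=x_I+i\,|I|/2 .
\]
The set $P_I$ is open, and contains all points with $x\in(3I)^\circ$ and $\eps\tau(x)<y<|I|$. It is simply connected, as one sees by pushing its points upwards. If $z\in P_I$, then $3y/\eps\ge\tau(x)$ by \eqref{Whitney}. So (iii) gives, with $A_1=3A'/\eps$:
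\begin{equation}\label{level}
\ell(I)\le KC^2\,d(A_1I_z)\qquad\text{for } z\in P_I.
\end{equation}

\begin{lemma}\label{loss}
There is a numerical constant $c\in(0,1/2]$, independent of $K$, such that every positive harmonic function $g$ on $P_I$ satisfies the following.

1) If $z\in\HH$, $x\in I$ and $\tau(x)\le y\le|I|/2$, then $g(z)\ge c\,y\,g(a_I)/|I|$.

2) If $J\in{\cal C}(I)$, $J\subseteq I$, and $g$ extends as a positive harmonic function to $J^\circ\times(|J|/4,|I|)$, then $g(a_J)/|J|\ge c\,g(a_I)/|I|$.
\end{lemma}

\noindent{\bf Proof.} We only use (i) and the bounds on $\tau$, which are invariant under translations and dilations. So assume that $I=[-1/2,1/2)$ and $g(a_I)=1$. By Harnack's inequality, $g\ge c_0$ on $[-1,1]\times\{1/2\}$, with $c_0>0$ numerical. Consider the harmonic functions
\[
b(z)=\cos\frac{\pi x}2\,\sinh\frac{\pi y}2,\qquad p(z)=\int_\R\frac{y\,\tau(t)}{(x-t)^2+y^2}\,dt
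\]
on the domain $O=\{|x|<1,\ \eps\tau(x)<y<1/2\}\subseteq P_I$. One has $b\le2y\le1$ on $\overline O$, and $b=0$ for $x=\pm1$ and for $y=0$. If $y=\eps\tau(x)>0$, then $\tau(t)\ge\tau(x)/2$ for $|t-x|\le y$, so that $p(z)\ge\tau(x)/2$ and $b(z)\le4\eps\,p(z)$. By the maximum principle,
\[
g\ge c_0\,(b-4\eps p)\qquad\text{on } O.
\]

Let $z$ be as in 1). Then $b(z)\ge y$. For $z'\in B$, we have $y'<\tau(x')\le y+|x-x'|$, hence $\delta(z,z')^2\le8[(x-x')^2+y^2]$. Therefore $p(z)\le8y\,T_B(z)\le800\,y$, and $g(z)\ge c_0\,y/2$.

For 2), apply this to $z=x_J+i\tau(x_J)$. By \eqref{Whitney}, $z$ is joined to $a_J$, in $J^\circ\times(|J|/4,|I|)$, by a Harnack chain whose length is bounded by a numerical constant. \qed

\emph{From now on, $K=1/c$.} Fix a small dyadic length $h_0$. We define a tree of intervals. The first generation consists of the dyadic intervals $I\subseteq[0,2\pi)$ of length $h_0$ with $\ell(I)>0$. The children of $I$ are the $J\in{\cal C}(I)$ with $J\subseteq I$ and $\ell(J)>0$. The intervals of the tree which strictly contain a given one are exactly its ancestors. If the tree is empty, then $d=0$ and $\phi(\zeta)=\zeta/2$ satisfies d), so we exclude this case. Let ${\cal T}_n$, for $n$ large, be the finite subtree formed by the intervals of length at least $2^{-n}$.

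For $t=(t_J)\in[0,1]^{{\cal T}_n}$, we build a Riemann surface. Take the disjoint union of the disk $P_0=\{|w|<\e^{-h_0}\}$ and of the domains $P_J$, $J\in{\cal T}_n$. For each $J$, add the \emph{gate}
\[
\{x+i|J|\,;\ |x-x_J|<t_J|J|/2\},
\]
which joins $P_J$, lying below it, to the domain of the parent of $J$, lying above it. In the first generation, the gate joins $P_J$ to $P_0$, by means of $w=\e^{iz}$. No other points are identified, although the domains overlap in the plane.

Let $R_t$ be the component containing $P_0$. It is simply connected, since it is made of simply connected domains glued along single open arcs according to a tree. The map $\Pi\colon R_t\to\D$, equal to the identity on $P_0$ and to $\e^{iz}$ elsewhere, is analytic and locally univalent. In particular $R_t$ is conformally a disk. Let $f_t\colon\D\to R_t$ be conformal, with $f_t(0)=0\in P_0$ and $f_t'(0)>0$. Let $g_t=\log(1/|f_t^{-1}|)$ be the Green function, extended by $0$ to the other components. The point $a_J$ is always taken in $P_J$.

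\begin{proposition}\label{gates}
There is $\kappa>0$, independent of $n$, such that for some $t\in(0,1]^{{\cal T}_n}$:
\begin{equation}\label{tuned}
g_t(a_J)=\kappa\,|J|\,\ell(J)\qquad\text{for every } J\in{\cal T}_n.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Put $q_J(t)=g_t(a_J)/(|J|\,\ell(J))$. These functions are continuous on the cube $[0,1]^{{\cal T}_n}$. Indeed, all the $R_t$ are subdomains of the conformal disk $R_{(1,\dots,1)}$, cut out by slits. If $t^k\to t$, every compact subset of $R_t$ is eventually contained in $R_{t^k}$, and every point of the slits for $t$ is a limit of points of the slits for $t^k$. By Carath\'eodory's kernel theorem, $f_{t^k}\to f_t$ locally uniformly. Hence $g_{t^k}(a_J)\to g_t(a_J)$, whether or not $a_J\in R_t$.

Suppose that $J$ is in the first generation and $t_J=1$. On $P_0$, $g_t$ is at least the Green function of $P_0$. Harnack's inequality then gives $q_J(t)\ge\kappa$, for some $\kappa>0$ which does not depend on $J$, $n$ or $t$. Suppose next that $J$ has a parent $I$ and $t_J=1$. Then $q_J(t)\ge q_I(t)$, by Lemma~\ref{loss}, 2) and \eqref{drop}, since $K=1/c$ (both sides vanish if $P_I\not\subseteq R_t$).

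Put $H_J=q_J-\kappa$ in the first case and $H_J=q_J-q_I$ in the second. We have shown that $H_J\ge0$ on the face $t_J=1$. On the face $t_J=0$ we have $q_J=0$, so $H_J\le0$. The Poincar\'e-Miranda theorem \cite{Miranda} states that continuous functions on a cube with these signs have a common zero. At this zero all the $q_J$ equal $\kappa$, and so no $t_J$ vanishes. \qed

Fix such a $t$, and write $R=R_t$, $g=g_t$.

\begin{lemma}\label{estimates}
There are constants $M$ and $C_1$, independent of $n$, such that:

1) $\Pi$ takes each value at most $M$ times;

2) if $p\in R$ and $\Pi(p)=\e^{iz}$ with $y\le h_0/2$, then $g(p)\le C_1\,y\,d(10A_1I_z)$;

3) if $2^{-n}\le y\le h_0/2$ and $d(I_z)>0$, there is $p\in R$ with $\Pi(p)\in W\big((6/\eps)I_z\big)$ and $g(p)\ge c\,\kappa\,y\,d(I_z)$.
\end{lemma}

\noindent{\bf Proof.} 1) A point of $\D$ has at most two representatives $z$ in the union of the $P_I$ and of the gates, and each $z$ lies on at most one gate. So it is enough to bound the number of $I$ in the tree with $z\in P_I$. They satisfy $x\in3I$ and $|I|>y$. At most three of them have a given length, so those with $|I|\le A_1y$ are bounded in number. For the others, $A_1I_z\subseteq4I$, and \eqref{level} gives
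\[
d(A_1I_z)\le\ell(I)\le KC^2\,d(A_1I_z).
\]
It therefore suffices to bound, for every $\lambda>0$, the number of $I$ in the tree with $x\in3I$ and $\lambda/2<\ell(I)\le\lambda$.

Let $I_1$ be such an interval of maximal length, let $I$ be a shorter one, and let $\hat I$ be the parent of $I$. By \eqref{drop}, $\ell(\hat I)>\ell(I_1)$, so $A\hat I\not\subseteq AI_1$. Since $x\in3\hat I\cap3I_1$ and $A\ge20$, this forces $|\hat I|\ge|I_1|$. Thus $\hat I$ contains the dyadic interval $L\supseteq I$ of length $|I_1|$, and it is the smallest interval of the tree which does. As $x\in3L$, there are at most three possible parents.

Finally, let $J_1,\dots,J_r$ be children of one parent, with $x\in3J_k$ for all $k$, and let $J_1$ be the shortest. Let $\tau$ and $B$ be attached to this parent, and put $z_*=x_{J_1}+i\tau(x_{J_1})\notin B$. By \eqref{Whitney}, the interior of $Q(J_k)$ is contained in $B$, and $\delta(z_*,z')\le4|J_k|/\eps$ on it. Hence $r\eps^2/16\le T_B(z_*)\le100$. This proves 1).
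\smallskip

2) On the rectangle $(3I)^\circ\times(|I|/4,|I|)\subseteq P_I$, the function $g$ is positive, harmonic, and tends to $0$ on the vertical sides. After a conformal mapping onto $\D$, it is the Poisson integral of a positive measure carried by the images of the closed horizontal sides. These are at a positive distance from the image of the segment $\gamma_I=(3I)^\circ\times\{|I|/2\}$. Hence $g\le C_2\,g(a_I)$ on $\gamma_I$, with $C_2$ numerical.

The segment $\gamma_I$ cuts off from $R$ a domain $R^I$, formed by the lower half of $P_I$ and by the domains and gates of the descendants of $I$. On $R^I$, the functions $g$ and $y=\log(1/|\Pi|)$ are positive and harmonic, and $g$ tends to $0$ at the ideal boundary of $R$. The maximum principle and \eqref{tuned} give
\begin{equation}\label{upper}
g\le2C_2\,\kappa\,\ell(I)\,y\qquad\text{on } R^I\cup\gamma_I.
\end{equation}

Now let $p$ belong to $P_J$ or to the gate of $J$, with coordinate $z$. If $y\le|J|/2$, we apply \eqref{upper} and \eqref{level} to $J$. If $y>|J|/2$, then $|J|<h_0$, so $J$ has a parent $I$, and $p\in R^I$. We apply \eqref{upper} to $I$, and \eqref{level} to the point $x_J+2i|J|$ of $P_I$. Since $2A_1J\subseteq10A_1I_z$, the result follows.
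\smallskip

3) We may assume that $x\in[0,2\pi)$. Every dyadic interval $I$ containing $x$ with $|I|\ge2y$ satisfies $\ell(I)\ge d(I_z)>0$. So one of them is in the first generation. Let $I$ be the smallest of them which is in the tree, and let $\tau$ be attached to $I$. Note that $I\in{\cal T}_n$. If $\tau(x)>0$, then $x$ lies in some $J\in{\cal C}(I)$ with $J\subseteq I$, and $|J|<2y$ by minimality. In all cases, by \eqref{Whitney}, $\tau(x)\le6y/\eps$. The point $p=x+i\max(y,\tau(x))$ of $P_I$ has the required properties, by Lemma~\ref{loss}, 1) and \eqref{tuned}. \qed

We can now finish the proof. Let $\phi_n=\Pi\circ f_t\colon\D\to\D$. Then $\phi_n(0)=0$, and $|\phi_n'(0)|\ge\e^{-h_0}$ by Schwarz's lemma applied to $f_t^{-1}$ on $P_0$. A subsequence converges locally uniformly to a non-constant self-map $\phi$. By Hurwitz's theorem, $\phi$ is locally univalent and takes each value at most $M$ times.

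Since $g\circ f_t(\zeta)=\log(1/|\zeta|)$, assertion 2) gives in the limit
\[
\log\frac1{|\zeta|}\le C_1\,y\,d(20A_1I_z)\qquad\text{if } \phi(\zeta)=\e^{iz},\ y<h_0/2.
\]
Hence, for every $s\ge1$ and every short $I$,
\[
\sup_{W(I)}N_{\phi,s}^{1/s}\le MC_1\,|I|\,d(40A_1I).
\]
In 3), for fixed $z$, the points $f_t^{-1}(p)$ stay in a compact subset of $\D$ as $n\to\infty$. Passing to the limit, we get
\[
\sup_{W((6/\eps)I)}N_{\phi,s}^{1/s}\ge c\,\kappa\,|I|\,d(I).
\]
So $\sup_{W(I)}N_{\phi,s}^{1/s}\simeq|I|\,d(I)\simeq F(I)$ for every $s\ge1$. By Lemma~\ref{windows}, this is d). Theorems~\ref{gauge} and~\ref{main} are proved. \qed

\section{Proof of Theorem~\ref{exact}}\label{counting}

For $f$ analytic and non-constant near $\overline\D$, let
\[
U_f(w)=\int_\T\log|f-w|\,dm,\qquad w\in\C,
\]
be the logarithmic potential of $f(m)$. This subharmonic function is continuous, and $U_{f_k}\to U_f$ uniformly on $\C$ if $f_k\to f$ uniformly near $\overline\D$. Indeed, large values of $w$ cause no difficulty. If $w_k\to w$, Hurwitz's theorem gives $f_k-w_k=g_k\prod_j(\zeta-\zeta_{j,k})$, where the $\zeta_{j,k}$ converge and $g_k$ converges to a function without zeros on $\overline\D$. Then $U_{f_k}(w_k)=\log|g_k(0)|+\sum_j\log^+|\zeta_{j,k}|$ tends to $U_f(w)$.

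For a self-map $\phi$ with $\phi(0)=0$, put $\phi_r(\zeta)=\phi(r\zeta)$, and let $U_\phi$ be the increasing limit of $U_{\phi_r}$ as $r\to1$. By Jensen's formula,
\begin{equation}\label{Jensen}
U_\phi(w)=N_\phi(w)+\log|w|,\qquad w\neq0.
\end{equation}
The necessity in Theorem~\ref{exact}, which is classical, follows. Condition 1) is clear, and 2) is the Brelot-Cartan theorem (\cite{Ransford}, \S~3.4). For 3), one has $U_{\phi_{1/2}}\le U_\phi\le0$ on $\D$, by Littlewood's inequality. The sufficiency is contained in the next statement.

\begin{proposition}\label{potential}
Let $U\colon\C\to\R$ be lower semi-continuous and equal, outside a polar set, to a subharmonic function $\tilde U$. Assume that $U(w)\ge\log|w|$, with equality for $|w|\ge1$. Then $U=U_\phi$ for some self-map $\phi$ with $\phi(0)=0$.
\end{proposition}

Indeed, given $N$, take $U=N+\log|w|$ on $\D\setminus\{0\}$, $U=\log|w|$ outside $\D$, and $U(0)=\liminf_{w\to0}U(w)$. The subharmonic function of condition 2) is non-negative and satisfies 3), being the limit of its area means. So it extends subharmonically by $0$ outside $\D$, and its sum with $\log|w|$ extends subharmonically across $0$.
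\medskip

The main step is a uniform approximation lemma. Its first part uses the high-frequency perturbations of Bu and Schachermayer \cite{BS} and Poletsky \cite{Poletsky}. Its second part uses the filling scheme of Chacon, Ornstein and Rost \cite{Rost}. Weak approximation by the measures $f(m)$ is also proved in \cite{Sundberg}.

\begin{lemma}\label{approx}
Let $f$ be a non-constant polynomial and $\Omega'$ a bounded open set containing $f(\overline\D)$. Let $V\ge U_f$ be continuous and subharmonic on $\C$, with $V-U_f$ compactly supported in $\Omega'$. For all $r<1$ and $\eta>0$, there is a non-constant polynomial $\tilde f$ such that $\tilde f(0)=f(0)$, $\tilde f(\overline\D)\subseteq\Omega'$, $|\tilde f-f|<\eta$ on $\{|\zeta|\le r\}$, and $|U_{\tilde f}-V|<\eta$ on $\C$.
\end{lemma}

\noindent{\bf Proof.} Let $O$ be an open set, relatively compact in $\Omega'$, which contains $f(\overline\D)$ and the support of $V-U_f$. Put $O_\rho=\{w\,;\ \dist(w,\C\setminus O)>\rho\}$. Let ${\cal F}$ be the set of polynomials $h$ with $h(0)=f(0)$, $h(\overline\D)\subseteq O$ and $|h-f|<\eta$ on $\{|\zeta|\le r\}$. Let ${\cal M}$ be the weak closure of $\{h(m)\,;\ h\in{\cal F}\}$. We denote by $\sigma_\rho$ the uniform probability on $\{|w|=\rho\}$.
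\smallskip

1) \emph{Let $\mu\in{\cal M}$, let $0\le\nu\le\mu$ be carried by $O_\rho$, and let $\gamma$ be a radial probability on $\{|w|\le\rho\}$. Then $\mu'=\mu-\nu+\nu*\gamma$ belongs to ${\cal M}$.}

Write $\nu=\theta\mu$. Approximating $\theta$ in $L^1(\mu)$, we may assume that $\theta\colon\C\to[0,1]$ is continuous, with compact support in $O_\rho$. Then $\mu'$ depends continuously on $\mu$, so we may assume that $\mu=h(m)$, with $h\in{\cal F}$. Cut $\T$ into small arcs. On an arc of center $\zeta_j$, define a function $q$ whose distribution, for the normalized length, is that of $|w|$ under $[1-\theta(h(\zeta_j))]\,\delta_0+\theta(h(\zeta_j))\,\gamma$. If the arcs are small enough, $q$ has compact support in $\T\cap h^{-1}(O_\rho)$, and the distribution $\mu''$ of $h(\zeta)+\zeta'q(\zeta)$ on $\T^2$ is as close to $\mu'$ as we wish.

We approximate $q$ in $L^1(m)$ by a continuous function with values in $[0,\rho]$ and the same support property, and then this one uniformly by a trigonometric polynomial. So we may assume that $q$ is a Laurent polynomial, and that $h(\zeta)+\lambda q(\zeta)\in O$ for $|\lambda|\le1$ and $\zeta$ in a neighborhood of $\T$. For large $k$, $\zeta^kq$ is a polynomial vanishing at $0$, and it tends to $0$ locally uniformly in $\D$. Hence $h+\zeta^kq\in{\cal F}$ for large $k$. Its distribution tends to $\mu''$, because that of $(\zeta,\zeta^k)$ tends to $m\otimes m$.
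\smallskip

2) \emph{The measure $\mu_V=\Delta V/2\pi$ belongs to ${\cal M}$.}

This is a probability measure, whose potential is $V$. Take $\rho$ so small that $O_\rho$ contains $f(\T)$ and the support of $V-U_f$. Put $b=\pi\rho^2/2$ and
\[
\gamma(w)=\frac1b\log^+\frac\rho{|w|},\qquad u=\frac{V-U_f}b,\qquad p=\gamma*f(m).
\]
Then $\gamma$ is a radial probability density, and $p\in{\cal M}$ by 1) (we identify densities and measures). Since $b\,\Delta\gamma=2\pi(\sigma_\rho-\delta_0)$, we have
\begin{equation}\label{final}
p+u*\sigma_\rho-u=\gamma*\mu_V\ge0.
\end{equation}
Define $u_0=0$, $u_{k+1}=\min(u,\,p+u_k*\sigma_\rho)$ and $p_k=p+u_k*\sigma_\rho-u_k$. The sequence $(u_k)$ increases. The function $\nu_k=u_{k+1}-u_k$ is carried by $O_\rho$, and satisfies $0\le\nu_k\le p_k$ and $p_{k+1}=p_k-\nu_k+\nu_k*\sigma_\rho$. By 1), all the $p_k$ are in ${\cal M}$.

Let $e=u-\lim u_k\ge0$. Where $e>0$, one has $\lim u_k=p+(\lim u_k)*\sigma_\rho$. So \eqref{final} gives $e\le e*\sigma_\rho$ almost everywhere. Both sides have the same integral, hence are equal. Comparing their second moments, we get $\rho^2\int e=0$. Thus $p_k\to\gamma*\mu_V$ in $L^1$, and $\gamma*\mu_V\in{\cal M}$. It remains to let $\rho\to0$.
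\smallskip

3) Now fix $\rho<\dist(O,\C\setminus\Omega')$ such that $|V*\sigma_\rho-V|<\eta/3$. The functions $\log\max(|\cdot-w|,\rho)$, $w\in\C$, are uniformly Lipschitz. So 2) gives $h\in{\cal F}$ such that the potential of $h(m)*\sigma_\rho$ is uniformly within $\eta/3$ of $V*\sigma_\rho$. Put $h_k=h+\rho\,\zeta^k$. Then $h_k(m)\to h(m)*\sigma_\rho$ weakly. If the potentials converge uniformly, we can take $\tilde f=h_k$ with $k$ large.

Cut $\T$ into $4k$ equal arcs. For large $k$, on each of them, the derivative of $\vartheta\mapsto h_k(\e^{i\vartheta})$ has a component at least $\rho k/2$ in a fixed direction. Hence $m(\{|h_k-w|<t\})\le3t/\rho$ for all $w$ and $t>0$. Therefore the integral of $\log^+(t/|\cdot-w|)$ is at most $3t/\rho$ for the measures $h_k(m)$, and for their limit. The integrals of $\log\max(|\cdot-w|,t)$ converge uniformly in $w$ for each $t$. So the potentials do converge uniformly. \qed

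\noindent{\bf Proof of Proposition~\ref{potential}.} The set $\Omega=\{U>\log|w|\}$ is open, and $0\in\Omega\subseteq\D$. Let ${\cal V}$ be the class of the continuous subharmonic functions $V\colon\C\to\R$ such that $V\ge\log|w|$, $V=\log|w|$ outside a compact subset of $\Omega$, and $V<U$ on $\Omega$.

We first show that $U=\sup{\cal V}$. Fix $w_0\in\Omega$ and $\eta>0$. By lower semi-continuity, $U\le\tilde U$ everywhere. The set $\{U\ne\tilde U\}\setminus\{w_0\}$ is polar. So there is a subharmonic function $p\le0$ on $\{|w|<3\}$ which equals $-\infty$ on this set and satisfies $p(w_0)>-\eta$ (\cite{AG}, \S~5.1). The function
\[
G=\tilde U+p-[\tilde U(w_0)-U(w_0)]-\eta
\]
is subharmonic, $G<U$ at every point, and $G(w_0)>U(w_0)-2\eta$. Its regularizations by convolution decrease to $G$. By compactness and lower semi-continuity, one of them, $G'$, satisfies $G'<U$ on $\{|w|\le2\}$. Then $V=\max(G',\log|w|)$, extended by $\log|w|$ outside $\D$, belongs to ${\cal V}$, and $V(w_0)>U(w_0)-2\eta$.

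The class ${\cal V}$ is stable under maxima. By the Lindel\"of property, there is therefore a sequence $(V_n)$ in ${\cal V}$ increasing to $U$. We construct polynomials $f_n$ with
\[
f_n(0)=0,\qquad f_n(\overline\D)\subseteq\Omega,\qquad U_{f_n}\in{\cal V},\qquad U_{f_n}>V_n-1/n\quad(n\ge1).
\]
Take $f_0(\zeta)=a\zeta$, with $a>0$ and $\log a<\inf U$. Given $f_{n-1}$, let $V=\max(V_n,U_{f_{n-1}})\in{\cal V}$. Choose $\Omega'$ open, relatively compact in $\Omega$, and containing $f_{n-1}(\overline\D)$ and the support of $V-U_{f_{n-1}}$. Let $f_n$ be given by Lemma~\ref{approx}, with $\eta<1/n$ and $\eta<\min_{\overline{\Omega'}}(U-V)$. Then $U_{f_n}<U$ on $\Omega'$, and $U_{f_n}=\log|w|$ outside $\Omega'$ by \eqref{Jensen}. So $U_{f_n}\in{\cal V}$.

After choosing $f_n$, take $r_n<1$ such that $U_{(f_n)_{r_n}}>V_n-2/n$. Each later polynomial may be taken as close as we wish to the preceding one, on as large a disk as we wish. So we can arrange that $(f_n)$ converges locally uniformly to a non-constant self-map $\phi$ such that $U_{\phi_{r_n}}>V_n-3/n$ for all $n$. Then $U_\phi\ge U$. On the other hand, $U_{\phi_r}=\lim_nU_{(f_n)_r}\le U$ for every $r<1$, so $U_\phi\le U$. \qed

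\noindent{\bf Proof of Corollary~\ref{Frostman}.} Composing $\phi$ on the left with an automorphism of $\D$ moves its exceptional set by that automorphism. A function $f$ in the unit ball of $H^\infty$ is a Blaschke product if and only if $\int\log|f_r|\,dm\to0$ (\cite{Garnett}, Theorem~II.2.4). So, if $\phi$ is inner and $\phi(0)=0$, its exceptional set is $\{w\in\D\,;\ U_\phi(w)<0\}$. This is an $F_\sigma$ set, and it is polar by Frostman's theorem.

Conversely, let $E=\bigcup_{n\ge1}E_n\subseteq\D$ be polar, with $E_n$ compact. We may assume that $0\notin E$. Choose $0<c_n\le2^{-n}$ such that $c_n\le2^{-n}\log(1/|w|)$ on $E_n$. Proposition~\ref{potential} applies to
\[
U(w)=\log^+|w|-\sum_nc_n{\bf 1}_{E_n}(w).
\]
The resulting map $\phi$ is a Blaschke product, since $U(0)=0$, and its exceptional set is $E$. \qed

\section{Applications to composition operators}\label{appli}

The compactness criterion on the Bergman-Orlicz space ${\mathfrak B}^\Psi_\alpha$ given in \cite{LQR} involves only the \emph{Carleson function} $\rho_{\phi,\alpha}(h)=\sup_{|I|=h}\mu_{\phi,\alpha}[W(I)]$. For this function, the infinitesimal Carleson property is the only restriction. We view a non-decreasing function $\rho\ge0$ as the gauge $I\mapsto\rho(|I|)$.

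\begin{theorem}\label{radial}
Let $\alpha\ge-1$, and let $\rho\ge0$ be non-decreasing on $(0,1)$. There is a self-map $\phi$ with $\rho_{\phi,\alpha}\simeq\rho$ if and only if $\rho(\eps h)\le C\,\eps^{\alpha+2}\rho(Ch)$ for some $C$, all $\eps\in(0,1]$ and all small $h$. One can then take $\phi$ locally univalent, of bounded valence, and such that $\mu_{\phi,\alpha}[W(I)]\simeq\rho(|I|)$.
\end{theorem}

\noindent{\bf Proof.} The necessity follows from \eqref{infinitesimal}. Conversely, put $d(h)=\sup_{t\le h}\rho(t)^{1/(\alpha+2)}/t$. The gauge $F(I)=|I|\,d(|I|)$ is equivalent to $\rho(|I|)^{1/(\alpha+2)}$. It has property (P) with constant $2$. Indeed, if $F(J)>0$, the admissible $L_k$ are shorter than $J$, since $d$ is non-decreasing. Hence
\[
\sum_k\frac{|L_k|^2}{\delta(J,L_k)^2}\le|J|\int_\R\frac{dt}{(|t-x_J|+|J|)^2}=2.
\]
We conclude by Theorem~\ref{gauge}. \qed

\noindent{\bf Remark.} For the measure itself, the exponential factor in \eqref{gain} cannot be dropped. Let $\mu$ be the image under $\e^{iz}$ of the measure $y^\alpha\,dx\,dy$ on the triangle $\{|x|\le y\le1\}$. Then $\mu[W(J)]=O(|J|^{\alpha+2})$. This order is attained when $x_J=0$, and $\mu[W(J)]=0$ when $\dist(0,J)>|J|$. So \eqref{gain} holds for $n=0$. Now take $I$ and $J$ centered at $0$. Given $C$, the intervals $L_k=[2^{-k},(1+\theta)2^{-k})$ satisfy $\mu[W(CL_k)]=0$ if $\theta>0$ is small enough. Each of those with $|J|\le2^{-k}\le|I|/4$ contributes at least a fixed amount to the sum. So \eqref{gain} fails as $|J|\to0$, and $\mu$ is not equivalent to any $\mu_{\phi,\alpha}$.
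\medskip

Finally, an arbitrary symbol can be exchanged for one of bounded valence, and the weight can be changed at the same time.

\begin{theorem}\label{transfer}
Let $\alpha\ge-1$ and let $\phi$ be a self-map of $\D$. There is a locally univalent self-map $\psi$, of bounded valence, with the following properties.

1) For all $\beta\ge-1$ and $p,q>0$ with $p(\alpha+2)=q(\beta+2)$, $C_\phi$ is in the Schatten class $S_p({\mathfrak B}^2_\alpha)$ if and only if $C_\psi$ is in $S_q({\mathfrak B}^2_\beta)$.

2) If $\alpha>-1$, then, for every Orlicz function $\Psi$, $C_\phi$ is compact on ${\mathfrak B}^\Psi_\alpha$ if and only if $C_\psi$ is.
\end{theorem}

\noindent{\bf Proof.} Let $F(I)=\mu_{\phi,\alpha}[W(I)]^{1/(\alpha+2)}$, and let $\psi$ be given by Theorem~\ref{gauge}, d). By Luecking's theorem \cite{Luecking}, $C_\phi\in S_p({\mathfrak B}^2_\alpha)$ if and only if
\[
\sum_I\big(F(I)/|I|\big)^{p(\alpha+2)/2}<\infty,
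\]
the sum being over the dyadic intervals $I\subseteq[0,2\pi)$ (see \cite{Examples} for the passage from half-windows to windows). The convergence of this series is invariant under $\simeq$, which gives 1). By \cite{LQR}, Theorem~4.2, $C_\phi$ is compact on ${\mathfrak B}^\Psi_\alpha$ if and only if $\Psi^{-1}(1/h^{\alpha+2})/\Psi^{-1}(1/\rho_{\phi,\alpha}(h))\to0$ as $h\to0$. This condition is also invariant under $\simeq$, because $\Psi^{-1}$ is concave, which gives 2). \qed

\end{document}
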